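\documentclass{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{cons}[thm]{Construction}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\qqand}{\qquad\text{and}\qquad}

\begin{document}

\title[Short Proofs in Bi-Free Probability]{Short Proofs for Independences, Tensor Products, \\ and Partial $R$-Transforms in Bi-Free Probability}
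\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give short proofs of the principal theorems of Skoufranis on independences and partial $R$-transforms in bi-free probability.
Boolean and monotone independence are obtained together by following the first letter of a word in the reduced free product.
A single intertwining map shows that bi-freeness survives tensoring with any unital algebra.
Finally, both partial $R$-transforms are read off from the first-block recursion for non-crossing partitions.
The proofs start from the definitions and use no characterization of bi-freeness by cumulants or by moments.
\end{abstract}

\maketitle

\section{Introduction}

Voiculescu \cite{V1} defined bi-free independence by letting pairs of algebras act at the two ends of the words in a reduced free product. The associated cumulants were introduced by Mastnak and Nica \cite{MN}. Charlesworth, Nelson, and Skoufranis \cite{CNS} proved that bi-freeness with amalgamation is equivalent to a universal moment formula, and also to the vanishing of mixed cumulants. Much of the later theory has been built on that equivalence, whose proof is long.

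Three principal results were obtained by Skoufranis in \cite{Sk}. Products of left and right operators from bi-free pairs generate Boolean and monotonically independent algebras. Matrices over bi-free pairs are bi-free over the matrix algebra. Lastly, the moments and cumulants of a left-right pair satisfy explicit functional equations, one of which is Voiculescu's formula \cite{V2} for the partial $R$-transform. As no one of these is singled out in \cite{Sk} as the main theorem, we prove all three, each in at least its original generality. The table compares the arguments; numbers refer to the arXiv version of \cite{Sk}.
\begin{center}
\begin{tabular}{| l | l | l |}
\hline
\textbf{Result of \cite{Sk}} & \textbf{Used in \cite{Sk}} & \textbf{Used Here} \\ \hline
Boolean, Theorem 4.1.4 & a full expansion of a product & the first letter of a word \\
 & applied to the vacuum & (Theorem \ref{thm:Boolean}) \\ \hline
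Monotone, Theorem 5.1.2 & vanishing of mixed cumulants & the same lemma \\
 & and bi-multiplicativity & (Theorem \ref{thm:monotone}) \\ \hline
Matrices, Theorem 6.3.1 & the universal moment formula & one intertwining map \\
 & and an induction on blocks & (Theorem \ref{thm:tensor}) \\ \hline
Partial $R$-transforms, & vertically split partitions and & the first block \\
Theorems 7.2.4 and 7.3.3 & the first two-sided block & (Theorems \ref{thm:R} and \ref{thm:R2}) \\ \hline
\end{tabular}
\end{center}
The Kac/Loeve Theorem and the embedding and cumulant descriptions of the various independences in \cite{Sk} are not revisited. Four sections follow this introduction.

Section \ref{sec:Background} collects the definitions. Its only special feature is that the reduced free product is placed inside a tensor algebra, where words can be multiplied.

Section \ref{sec:Independences} treats Boolean and monotone independence. The observation that left and right operators work at opposite ends of a word is already behind \cite[Lemma 4.1.3]{Sk}. It also appears in Charlesworth's alternating moment condition \cite{Ch}, which is the closest later result and gives a quick route to the Boolean theorem once it has been established. Both works compute the whole vector obtained from the vacuum, with the left and the right factors centred. We record only which algebra its first letter comes from. This removes the moment hypothesis on the right factors, and one lemma then covers both independences. For an extension of the Boolean results of \cite{Sk} in another direction, see Pepper \cite{P}.

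Section \ref{sec:Tensoring} treats matrices. We amplify the given free product model and compare the result with the original by the multiplication map, which is the standard change of scalars for tensor algebras. No partitions or matrix units enter the proof, and $M_n(\bC)$ may be replaced by any unital algebra. For scalar-valued bi-free pairs, such a replacement is noted in \cite{KS} as a consequence of earlier results.

Section \ref{sec:Transforms} treats the partial $R$-transforms. Voiculescu's proof in \cite{V2} is analytic, and Belinschi, Bercovici, Gu, and Skoufranis \cite{BBGS} later related his formula to the operator-valued $R$-transform on upper triangular $2 \times 2$ matrices. We use Speicher's recursion on the first block \cite{Sp}, which also underlies the multivariable $R$-transform in \cite[Lecture 16]{NS}. The gain here is a shorter argument of the same combinatorial kind as in \cite{Sk}: one sum gives the two-variable formula and, on setting a variable to zero, the one-variable formula needed to simplify it. The shuffle count that finishes Theorem \ref{thm:R2} is taken from \cite{Sk} and proved again for completeness.

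\section{Background on Bi-Freeness with Amalgamation}
\label{sec:Background}

This section fixes the definitions, which are those of \cite{V1, CNS, Sk}. Throughout, $B$ is a unital complex algebra, $\L(\X)$ is the algebra of linear maps on a vector space $\X$, and unadorned tensor products are over $\bC$.

\subsection{Probability Spaces and Pairs of Faces}

\begin{defn}
A \emph{$B$-$B$-non-commutative probability space} $(\A, E)$ consists of a unital algebra $\A$, commuting unital copies $\{L_b\}$ of $B$ and $\{R_b\}$ of $B^{\op}$ in $\A$, and a unital linear map $E : \A \to B$ with
\[
E(L_{b_1} R_{b_2} Z) = b_1 E(Z) b_2 \qqand E(ZL_b) = E(ZR_b).
\]
The commutant of $\{R_b\}$ is denoted $\A_\ell$ and the commutant of $\{L_b\}$ is denoted $\A_r$. A \emph{pair of $B$-faces} is a pair of subalgebras $(C, D)$ with $\{L_b\} \subseteq C \subseteq \A_\ell$ and $\{R_b\} \subseteq D \subseteq \A_r$.
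\end{defn}

For $Z \in \A_\ell$ and $b \in B$ the axioms give
\begin{equation}
E(ZL_b) = E(ZR_b) = E(R_bZ) = E(Z)b. \label{eq:right-linear}
\end{equation}
Hence $E$ is a conditional expectation from $\A_\ell$ onto $B$, once $b$ is identified with $L_b$.

\subsection{Reduced Free Products}

A \emph{bimodule with a specified $B$-vector state} is a direct sum of $B$-$B$-bimodules $\X = B \oplus \mathring{\X}$ together with the projection $p : \X \to B$. Write $\L_\ell(\X)$ for the right $B$-linear maps on $\X$ and $\L_r(\X)$ for the left $B$-linear maps.

Given such bimodules $\{\X_k\}_{k \in K}$, let $\T$ be the tensor algebra over $B$ of $\bigoplus_k \mathring{\X}_k$, with multiplication written as juxtaposition. Thus $\T$ contains every $\X_k$. A \emph{reduced word} is either the empty word $1$ or a product $\xi_1 \cdots \xi_m$ with $\xi_i \in \mathring{\X}_{k_i}$ and $k_i \neq k_{i+1}$; the latter \emph{starts in $k_1$} and \emph{ends in $k_m$}. The \emph{reduced free product} is $\X = B \oplus \mathring{\X} \subseteq \T$, where $\mathring{\X}$ is the span of the non-empty reduced words. The left and right regular representations $\lambda_k$ of $\L_\ell(\X_k)$ and $\rho_k$ of $\L_r(\X_k)$ on $\X$ are given, for $x \in \X_k$ and reduced words $\omega$, by
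\begin{equation}
\begin{aligned}
\lambda_k(T)(x\omega) &= (Tx)\omega &&\text{if $\omega$ does not start in $k$,} \\
\rho_k(S)(\omega x) &= \omega(Sx) &&\text{if $\omega$ does not end in $k$.}
\end{aligned} \label{eq:regular}
\end{equation}
In each line the vectors acted upon span $\X$. Taking $\omega = 1$ shows that $\X_k$ is invariant under both representations.

\begin{defn}
\label{defn:bi-free}
Pairs of $B$-faces $\{(C_k, D_k)\}_{k \in K}$ are \emph{bi-free over $B$} if there are bimodules $\X_k$ with specified $B$-vector states and unital homomorphisms $l_k : C_k \to \L_\ell(\X_k)$ and $r_k : D_k \to \L_r(\X_k)$ such that
\begin{equation}
E(Z_1 \cdots Z_n) = p(Z'_1 \cdots Z'_n 1) \label{eq:bi-free}
\end{equation}
whenever each $Z_i$ is chosen from one of the faces. Here $Z' = \lambda_k(l_k(Z))$ if $Z$ is chosen from $C_k$, and $Z' = \rho_k(r_k(Z))$ if $Z$ is chosen from $D_k$.
\end{defn}

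One may also require $l_k(L_b)$ and $r_k(R_b)$ to be the left and right actions of $b$. The proofs below are valid with or without this requirement.

\section{Boolean and Monotone Independence in Bi-Free Probability}
\label{sec:Independences}

This section derives both independences from one factorization of moments. Fix bi-free pairs of $B$-faces $\{(C_k, D_k)\}_{k \in K}$ in $(\A, E)$, along with a model as in Definition \ref{defn:bi-free}.

\subsection{A Factorization Lemma}

\begin{nota}
Consider products of \emph{left factors} from $C_k$ and \emph{right factors} from $D_k \cap \A_\ell$, interleaved in any way. Let $\N_k \subseteq \A_\ell$ be the span of those products whose left factors, multiplied in the order in which they occur, have expectation zero.
\end{nota}

\begin{lem}
\label{lem:factor}
If $Y_i \in \N_{k_i}$ and $k_i \neq k_{i+1}$ for all $i$, then $E(Y_1 \cdots Y_n) = E(Y_1) \cdots E(Y_n)$.
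\end{lem}
\begin{proof}
By linearity we may assume each $Y_i$ is a single product. Let $Y'_i$ be the corresponding product of operators on $\X$, and let $\X(k) \subseteq \ker p$ be the span of the reduced words that start in $k$. We claim that
\begin{equation}
Y'_i\, \X(j) \subseteq \X(k_i) \qquad \text{for } j \neq k_i. \label{eq:first-letter}
\end{equation}
Put $k = k_i$. The space $\X(j)$ is spanned by vectors $\omega y$, where $y \in \X_k$ and $\omega$ is a reduced word that starts in $j$ and does not end in $k$. By (\ref{eq:regular}), on a vector $x \omega y$ with $x \in \X_k$ the left factors of $Y_i$ act on $x$ and the right factors act on $y$. Starting from $x = 1$ gives
\[
Y'_i(\omega y) = (T1)\, \omega\, (Sy),
\]
where $T$ and $S$ are the images under $l_k$ and $r_k$ of the products of the left factors and of the right factors. The definition of $\N_k$ and (\ref{eq:bi-free}) give $p(T1) = 0$. So $T1 \in \mathring{\X}_k$, proving (\ref{eq:first-letter}).

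Now let $b = E(Y_n)$ and regard $L_b$ as an element of $C_{k_n}$. The vector $\eta = (Y'_n - L'_b)1$ lies in $\X_{k_n}$ and $p(\eta) = E(Y_n - L_b) = 0$, so $\eta \in \X(k_n)$. By (\ref{eq:first-letter}), $Y'_1 \cdots Y'_{n-1}\eta \in \X(k_1) \subseteq \ker p$. Therefore (\ref{eq:bi-free}) and (\ref{eq:right-linear}) give
\[
E(Y_1 \cdots Y_n) = E(Y_1 \cdots Y_{n-1} L_b) = E(Y_1 \cdots Y_{n-1})E(Y_n),
\]
and induction on $n$ finishes the proof.
\end{proof}

\subsection{Boolean Independence}

A \emph{$B$-algebra} in $\A_\ell$ is a subalgebra, not necessarily unital, that is closed under multiplication by each $L_b$ on either side. A family of $B$-algebras is \emph{Boolean independent over $B$} if $E(Y_1 \cdots Y_n) = E(Y_1) \cdots E(Y_n)$ whenever consecutive factors come from different members of the family.

We consider subsets $C'_k$ and $D'_k$ such that, for all $b \in B$ and $n \geq 1$,
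\begin{equation}
C'_k \subseteq C_k, \qquad D'_k \subseteq D_k \cap \A_\ell, \qquad L_bC'_k \cup C'_kL_b \subseteq C'_k, \qquad E((C'_k)^n) = \{0\}. \label{eq:hypothesis}
\end{equation}
Let $A_k = \alg(C'_kD'_k)$ be the span of the products $T_1S_1 \cdots T_qS_q$ with $q \geq 1$, $T_i \in C'_k$, and $S_i \in D'_k$. It is a $B$-algebra because each $S_i$ commutes with each $L_b$. The last condition in (\ref{eq:hypothesis}) gives $A_k \subseteq \N_k$.

\begin{thm}
\label{thm:Boolean}
If \textup{(\ref{eq:hypothesis})} holds for every $k \in K$, then $\{A_k\}_{k \in K}$ are Boolean independent over $B$.
\end{thm}
\begin{proof}
Since $A_k \subseteq \N_k$, this follows from Lemma \ref{lem:factor}.
\end{proof}

This is \cite[Theorem 4.1.4]{Sk} without its further assumption that $E((D'_k)^n) = \{0\}$.

\begin{exam}
Let $\lambda$ and $\rho$ be the left and right regular representations of the free group on generators $u_k$, with the vector state at the identity. Then the algebras spanned by $\{\lambda(u_k)^i \rho(u_k)^j \mid i \geq 1,\ j \in \mathbb{Z}\}$ are Boolean independent, although the right factors include the identity operator.
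\end{exam}

\subsection{Monotone Independence}

An ordered pair of $B$-algebras is \emph{monotonically independent over $B$} if
\[
E(UZV) = E(U L_{E(Z)} V)
\]
in the following situation: $Z$ lies in the second algebra, $U$ and $V$ are possibly empty products of elements of the two algebras, and any factor adjacent to $Z$ lies in the first algebra. The next result is \cite[Theorem 5.1.2]{Sk}.

\begin{thm}
\label{thm:monotone}
Let $K = \{1,2\}$. If \textup{(\ref{eq:hypothesis})} holds for $k = 1$, then $A_1$ and $C_2$ are monotonically independent over $B$.
\end{thm}
\begin{proof}
Put $\mathring{Z} = Z - L_{E(Z)}$; we must show $E(U\mathring{Z}V) = 0$. After merging neighbours from the same algebra, the factors of $U\mathring{Z}V$ alternate between $A_1$ and $C_2$. Write each $C_2$-factor of $U$ and $V$ as the sum of some $L_b$ and an element of $C_2 \cap \ker E$, and expand. Each $L_b$ is adjacent to a factor from $A_1$, which absorbs it. After merging once more, every term is an alternating product of elements of $A_1 \subseteq \N_1$ and $C_2 \cap \ker E \subseteq \N_2$, one of which is $\mathring{Z}$. Since $E(\mathring{Z}) = 0$, Lemma \ref{lem:factor} shows that every term has expectation zero.
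\end{proof}

\section{Bi-Freeness when Tensoring with an Algebra}
\label{sec:Tensoring}

This section shows that a model for a bi-free family, tensored with an algebra, is a model for the tensored family.

\subsection{Amplified Probability Spaces}

\begin{cons}
Let $Q$ be a unital complex algebra. For $a \in Q$, let $L_a, R_a \in \L(Q)$ be left and right multiplication by $a$, and put $Q_\ell = \{L_a \mid a \in Q\}$ and $Q_r = \{R_a \mid a \in Q\}$. Given a $B$-$B$-non-commutative probability space $(\A, E)$, equip $\A \otimes \L(Q)$ with
\[
E_Q(Z \otimes H) = E(Z) \otimes H(1), \qquad L_{b \otimes a} = L_b \otimes L_a, \qquad R_{b \otimes a} = R_b \otimes R_a.
\]
The axioms hold in each tensor factor, so this is a $(B \otimes Q)$-$(B \otimes Q)$-non-commutative probability space. Each pair of $B$-faces $(C, D)$ gives a pair of $(B \otimes Q)$-faces $(C \otimes Q_\ell, D \otimes Q_r)$.
\end{cons}

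\begin{rem}
\label{rem:matrices}
For $Q = M_n(\bC)$ these are the faces of \cite[Construction 6.2.2]{Sk}. There $\A$ is regarded as a subalgebra of $\L(\Y)$, for a bimodule $\Y$ whose vector state implements $E$. With $F_{i,j}$ the matrix units, a matrix $[Z_{i,j}]$ acts on $M_n(\Y) = \Y \otimes Q$ as $\sum Z_{i,j} \otimes L_{F_{i,j}}$ when it is taken from $M_n(C)$, and as $\sum Z_{i,j} \otimes R_{F_{i,j}}$ when it is taken from $M_n(D^{\op})^{\op}$. The expectation on $\L(M_n(\Y))$ restricts to $E_Q$ on $\A \otimes \L(Q)$.
\end{rem}

\subsection{Bi-Free Independence over $\boldsymbol{B \otimes Q}$}

By Remark \ref{rem:matrices}, the case $Q = M_n(\bC)$ of the following is \cite[Theorem 6.3.1]{Sk}.

\begin{thm}
\label{thm:tensor}
If $\{(C_k, D_k)\}_{k \in K}$ are bi-free over $B$, then $\{(C_k \otimes Q_\ell, D_k \otimes Q_r)\}_{k \in K}$ are bi-free over $B \otimes Q$.
\end{thm}
\begin{proof}
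Choose $\X_k$, $l_k$, and $r_k$ as in Definition \ref{defn:bi-free}. Let the amplified faces act through $l_k \otimes \id$ and $r_k \otimes \id$ on
\[
\X_k \otimes Q = (B \otimes Q) \oplus (\mathring{\X}_k \otimes Q).
\]
Tildes will mark the tensor algebra, reduced free product, state, and regular representations formed from these bimodules over $B \otimes Q$.

The algebra $\T \otimes Q$ contains $B \otimes Q$ and each bimodule $\mathring{\X}_k \otimes Q$. By the universal property of the tensor algebra, these inclusions extend to a unital homomorphism $\mu : \widetilde{\T} \to \T \otimes Q$, namely
\[
\mu\big((\xi_1 \otimes a_1) \cdots (\xi_m \otimes a_m)\big) = \xi_1 \cdots \xi_m \otimes a_1 \cdots a_m.
\]
It maps $\widetilde{\X}$ into $\X \otimes Q$, and $\widetilde{p} = (p \otimes \id) \circ \mu$ on $\widetilde{\X}$. Moreover, for $T \in \L_\ell(\X_k)$, $S \in \L_r(\X_k)$, and $a \in Q$, we have on $\widetilde{\X}$ that
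\begin{equation}
\mu \circ \widetilde{\lambda}_k(T \otimes L_a) = (\lambda_k(T) \otimes L_a) \circ \mu \qqand \mu \circ \widetilde{\rho}_k(S \otimes R_a) = (\rho_k(S) \otimes R_a) \circ \mu. \label{eq:intertwine}
\end{equation}
To see this, let $x \in \X_k$, let $c \in Q$, and let $\widetilde{\omega}$ be a reduced word whose letters are elementary tensors. Then $\mu(\widetilde{\omega}) = \omega \otimes d$, where $\omega$ is a reduced word with the same sequence of indices. If $\widetilde{\omega}$ does not start in $k$, then by (\ref{eq:regular}) both sides of the first identity send $(x \otimes c)\widetilde{\omega}$ to $(Tx)\omega \otimes acd$. If $\widetilde{\omega}$ does not end in $k$, both sides of the second send $\widetilde{\omega}(x \otimes c)$ to $\omega(Sx) \otimes dca$. In each case these vectors span $\widetilde{\X}$.

Finally, choose $Z_1 \otimes H_1, \ldots, Z_n \otimes H_n$ from the amplified faces. Moving $\mu$ past each operator by (\ref{eq:intertwine}) gives
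\begin{align*}
\widetilde{p}\big((Z_1 \otimes H_1)' \cdots (Z_n \otimes H_n)' 1\big) &= p(Z'_1 \cdots Z'_n 1) \otimes H_1 \cdots H_n(1) \\
&= E(Z_1 \cdots Z_n) \otimes H_1 \cdots H_n(1) \\
&= E_Q\big((Z_1 \otimes H_1) \cdots (Z_n \otimes H_n)\big).
\end{align*}
By linearity, (\ref{eq:bi-free}) holds for the amplified family.
\end{proof}

\section{Partial $R$-Transforms}
\label{sec:Transforms}

This section obtains both partial $R$-transforms from one recursion. Here $B = \bC$, the expectation is written $\varphi$, and $T, S \in \A$ are arbitrary, with $T$ regarded as a left variable and $S$ as a right variable. All series are formal series in commuting variables.

\subsection{The First-Block Recursion}

Let $W$ be a word in the letters $T$ and $S$. Order its positions by listing the $T$'s from left to right and then the $S$'s from right to left, and call this order $\prec$. For a set $V$ of positions, $W|_V$ is the subword on $V$, with its letters in their original order. The \emph{$(\ell, r)$-cumulants} of \cite{MN} are defined recursively by
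\begin{equation}
\varphi(W) = \sum_{\pi} \prod_{V \in \pi} \kappa(W|_V), \label{eq:cumulants}
\end{equation}
where $\pi$ ranges over the partitions of the positions that are non-crossing for $\prec$. On the empty word, $\varphi$ and $\kappa$ are both set equal to $1$. Reversing an order preserves non-crossing partitions, so $\kappa(T^n)$ and $\kappa(S^n)$ are the ordinary free cumulants.

Suppose $W$ is non-empty and $V$ contains its $\prec$-least position. The \emph{gap} $G_v$ after $v \in V$ is the set of positions lying, in the order $\prec$, strictly between $v$ and the next element of $V$, or beyond $v$ if there is no next element. A non-crossing partition with block $V$ amounts to a non-crossing partition of each gap. Applying (\ref{eq:cumulants}) in each gap gives Speicher's recursion
\begin{equation}
\varphi(W) = \sum_{V} \kappa(W|_V) \prod_{v \in V} \varphi(W|_{G_v}), \label{eq:first-block}
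\end{equation}
where $V$ ranges over the sets containing the $\prec$-least position.

\subsection{The Two-Band Transform}

\begin{nota}
Put
\[
M_{T,S}(z,w) = \sum_{n,m \geq 0} \varphi(T^nS^m) z^n w^m \qqand C_{T,S}(z,w) = \sum_{n,m \geq 0} \kappa(T^nS^m) z^n w^m.
\]
Setting $w = 0$ defines $M_T(z)$ and $C_T(z)$, and setting $z = 0$ defines $M_S(w)$ and $C_S(w)$.
\end{nota}

The following is \cite[Theorem 7.2.4]{Sk}.

\begin{thm}
\label{thm:R}
For all $T, S \in \A$,
\[
M_T(z) + M_S(w) = \frac{M_T(z)M_S(w)}{M_{T,S}(z,w)} + C_{T,S}(zM_T(z), wM_S(w)).
\]
\end{thm}
\begin{proof}
Write $u = zM_T(z)$ and $v = wM_S(w)$, and suppress the arguments of the moment series. Apply (\ref{eq:first-block}) to $W = T^nS^m$ with $n \geq 1$. If $W|_V = T^tS^s$, so that $t \geq 1$ and $s \geq 0$, then in the order $\prec$ the word reads
\[
T\,(T^{i_1}) \cdots T\,(T^{i_{t-1}})\; T\,(T^iS^j)\; S\,(S^{j_1}) \cdots S\,(S^{j_s}),
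\]
with the gaps in parentheses. Each choice of $t$, $s$, and non-negative exponents comes from exactly one pair $(W, V)$. Multiplying by $z^nw^m$ and summing therefore gives
\begin{equation}
M_{T,S} - M_S = \sum_{t \geq 1,\, s \geq 0} \kappa(T^tS^s)\, z^t w^s\, M_T^{t-1} M_{T,S} M_S^s = \frac{M_{T,S}}{M_T}\big(C_{T,S}(u,v) - C_S(v)\big). \label{eq:one-sum}
\end{equation}
At $w = 0$ this says $C_T(u) = M_T$. The same identity with $S$ in place of $T$ is $C_S(v) = M_S$. Substitute the latter into (\ref{eq:one-sum}) and multiply by $M_T/M_{T,S}$.
\end{proof}

To recover \cite[Theorem 2.4]{V2}, define $R_{T,S} = C_{T,S} - 1$, $R_T(u) = (C_T(u) - 1)/u$, $R_S(v) = (C_S(v) - 1)/v$, and $G_{T,S}(z,w) = (zw)^{-1}M_{T,S}(1/z, 1/w)$.

\begin{cor}
As formal power series,
\[
R_{T,S}(u,v) = 1 + uR_T(u) + vR_S(v) - \frac{uv}{G_{T,S}\left(R_T(u) + \frac{1}{u}, R_S(v) + \frac{1}{v}\right)}.
\]
If $\A$ is a Banach algebra and $\varphi$ is bounded, this is an identity of holomorphic functions near $(0,0)$.
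\end{cor}
\begin{proof}
The substitution $u = zM_T(z)$, $v = wM_S(w)$ is invertible. Since $M_T = C_T(u) = 1 + uR_T(u)$, we have $1/z = M_T/u = R_T(u) + 1/u$, and likewise for $S$. The fraction in Theorem \ref{thm:R} equals $uv/G_{T,S}(1/z, 1/w)$, which gives the formula. In the Banach case the moment series converge near the origin and the substitution has a holomorphic inverse there, so the cumulant series converge as well.
\end{proof}

\subsection{The Transform over All Words}

\begin{nota}
Give a word with $n$ letters $T$ and $m$ letters $S$ the weight $z^nw^m$. Let $M^c$ be the weighted sum of $\varphi(W)$ over all words, including the empty one. Let $M^{k,\ell}$ be the weighted sum of $\varphi(W)$ over the non-empty words whose initial run of $T$'s has length exactly $k \geq 0$. Let $C^{m,\ell}$ be the weighted sum of $\kappa(W)$ over the words whose final run of $T$'s has length exactly $m \geq 1$. Define $M^{k,r}$ and $C^{m,r}$ in the same way using runs of $S$'s.
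\end{nota}

The following is \cite[Theorem 7.3.3]{Sk}.

\begin{thm}
\label{thm:R2}
If $\varphi(T^n) = \varphi(S^n) = 0$ for all $n \geq 1$, then
\[
M^c = 1 + \sum_{m \geq 1} C^{m,\ell}\Bigg(1 + \sum_{k \geq 0} \binom{m+k}{k} M^{k,r}\Bigg) + \sum_{m \geq 1} C^{m,r}\Bigg(1 + \sum_{k \geq 0} \binom{m+k}{k} M^{k,\ell}\Bigg).
\]
\end{thm}
\begin{proof}
By the hypothesis and (\ref{eq:cumulants}), both $\varphi$ and $\kappa$ vanish on non-empty words in a single letter. So in a non-zero term of (\ref{eq:first-block}), the set $V$ contains both letters, and every gap is empty except possibly the one after the last $T$ of $V$. That is, $V$ consists of the first $t \geq 1$ letters $T$ and the first $s \geq 1$ letters $S$ of $W$. The term is then $\kappa(W_1)\varphi(W_2)$, where $W_1 = W|_V$ and $W_2$ is the complementary subword.

Fix $W_1$ containing both letters, and fix $W_2$ either empty or containing both letters. The pairs $(W,V)$ that produce them are the shuffles of $W_1$ and $W_2$ in which each letter of $W_1$ precedes all equal letters of $W_2$. There is one such shuffle if $W_2$ is empty. Otherwise, suppose $W_1$ ends in $T$, and write $W_1 = U_1T^m$ and $W_2 = S^kU_2$, where $U_1$ ends in $S$ and $U_2$ begins with $T$. The condition forces $U_1$ to come first and $U_2$ to come last, and it lets $T^m$ and $S^k$ interleave freely. This gives $\binom{m+k}{k}$ shuffles and accounts for the first sum. The words $W_1$ ending in $S$ account for the second in the same way.
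\end{proof}

\end{document}
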